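\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\F{{\mathbb{F}}}
\def\Div{{\mathrm{Div}}}
\def\Hom{{\mathrm{Hom}}}
\def\Perf{{\mathrm{Perf}}}

\title{On algebraic $K$-theory without matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
J.-L. Loday introduced his conjectural Leibniz homology of groups in order to describe the $K$-groups of a field without matrices and to identify the obstruction to periodicity. We address both problems with \textit{noncommutative rational functions}. For every ring of characteristic $p$, we prove that the $p$-local Quillen $K$-groups are the derived functors of $K_1$. For local rings, and in particular for division rings, this gives a formula for each of them in terms of units. Over an algebraically closed field, the same derived functors form the obstruction to Bott periodicity. Finally, we construct two complexes of noncommutative divisors which compute the rational $K$-theory of any field.
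\end{abstract}

\section*{Introduction}

\paragraph{Problems and results.} Loday's program \cite{Loday}, which motivates Covez's work on rack cohomology \cite{Covez}, has two aims:
\begin{enumerate}
\item to give a presentation of the $K$-groups of a field, or of a complex computing them, in which no matrices occur;
\item to determine the obstruction to periodicity in algebraic $K$-theory.
\end{enumerate}
Loday proposed to reach them through a Leibniz homology of groups. We take a different route.

Let $A$ be an associative algebra over a field $k$, and let $\Lambda_\bullet\to A$ be its standard simplicial resolution by free algebras. Let $R_n$ be obtained from $\Lambda_n$ by repeatedly inverting the elements which become invertible in $A$. For ideals $I,J$ of a ring, put
$$
W(I,J):=\big\langle\,(1+ab)(1+ba)^{-1}\ \big|\ a\in I,\ b\in J,\ 1+ab \text{ invertible}\,\big\rangle .
$$
When $A$ is local (not necessarily commutative), define
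\begin{equation}\label{eq:HC}
HC^\times_n(A):=H_n\big(R_\bullet^\times/k^\times W(R_\bullet,R_\bullet)\big).
\end{equation}
The differential is the alternating sum of the faces. We prove the following results.
\begin{enumerate}
\item \textit{$K$-theory is the derived functor of $K_1$} (Theorems \ref{thm:derived} and \ref{thm:hopf}). For every $\F_p$-algebra $A$ and every $n\geq0$,
$$
K_{n+1}(A)\otimes\Z_{(p)}\simeq H_n\big(K_1(R_\bullet)\big)\otimes\Z_{(p)} .
$$
If $A$ is local, this group is $HC_n^\times(A)\otimes \Z_{(p)}$, and for $n\geq1$ it is
$$
\frac{W(R,R)\cap(1+I_0\cap\dots\cap I_{n-1})}{\prod_{S\amalg T=\{0,\dots,n-1\}}W\big(\bigcap_{i\in S}I_i,\bigcap_{i\in T}I_i\big)}\otimes\Z_{(p)},
$$
where $R=R_{n-1}$ and the $I_i$ are the kernels of its faces.
\item \textit{$HC^\times$ is the obstruction to periodicity} (Theorem \ref{thm:bott}). Let $A$ be a local algebra over an algebraically closed field $k$, and let $m$ be invertible in $k$. There is an exact sequence
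$$
\cdots\to K_{n-2}(A;\Z/m)\stackrel{\beta}{\to}K_n(A;\Z/m)\to HC^\times_{n-1}(A;\Z/m)\to K_{n-3}(A;\Z/m)\to\cdots .
$$
\item \textit{A formula for all fields} (Theorem \ref{thm:fields}). For every field $F$ and every $n\geq1$,
$$
K_n(F)_\Q\simeq H_n(Z_\bullet(F),b)\oplus H_{n+1}(Z_\bullet(F),b').
$$
Here $Z_n(F)$ is a space of divisors of rational functions in $n$ noncommuting variables, and $b,b'$ are alternating sums of restrictions to faces.
\end{enumerate}

These descriptions are small in Loday's sense: their definitions involve no matrices. The groups which occur have infinite rank, and we obtain nothing about the weight decomposition. For noncommutative local rings of characteristic zero we get an exact sequence (Theorem \ref{thm:zero}), but not a formula for the $K$-groups. Note also that the Bott map $\beta$ raises degrees, whereas Connes' operator lowers them.

\paragraph{Additive $K$-theory as a derived functor.} In characteristic zero, additive $K$-theory is cyclic homology shifted by one \cite{LodayQuillen}. Feigin and Tsygan \cite{FeiginTsygan} showed that reduced cyclic homology is computed by applying $\Lambda\mapsto\Lambda/(k+[\Lambda,\Lambda])$ to a free resolution. Formula \eqref{eq:HC} is the multiplicative version, with $(1+ab)(1+ba)^{-1}$ in place of $ab-ba$. The localization is essential, since the only units of a free algebra are the scalars. After localization, invertible matrices lift from $A$ to $R_\bullet$, while each $R_n$ still has the $K$-theory of a rational curve.

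\paragraph{Earlier work.} For fields, $K_2$ and $K_3$ were described by symbols by Matsumoto and by Bloch and Suslin (see \cite{Weibel}). Kupers, Rudenko and Sierra \cite{KRS} describe the weight three part of $K_4$ and its indecomposable analogue in $K_5$. Their description in all degrees is conjectural for general fields. Bloch's cycle complexes \cite{Bloch} compute the rational $K$-theory of a field from algebraic cycles of every codimension; Theorem \ref{thm:fields} uses only divisors. For arbitrary rings, Grayson \cite{Grayson} presents $K_n$ by binary complexes of modules, and the Hopf formulas of Donadze, Inassaridze and Porter \cite{DIP} start from a resolution of $GL(A)$. The classical derived functor descriptions of $K$-theory (see \cite{Keune,Gersten}) derive $GL$ rather than $K_1$.

Our method rests on Cohn's theory of free algebras and their divisor groups \cite{Cohn}, and on the localization theorem of Neeman and Ranicki \cite{NeemanRanicki}. For rational power series, related computations are due to Sheiham \cite{Sheiham} and to Ara and Brustenga \cite{AraBrustenga}. Theorem \ref{thm:bott} is analogous to Lawson's Bott cofibre sequence in deformation $K$-theory \cite{Lawson}.

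\vskip 0.2cm
The article is organized as follows.

\paragraph{Section 1: Noncommutative rational functions.} We define $R_\bullet$ and show that it computes the $K$-theory of $A$.

\paragraph{Section 2: The $K$-theory of a localized free algebra.} We express $K(R_n)$ through the $K$-theory of finite dimensional division algebras over $k$.

\paragraph{Section 3: $K$-theory as the derived functor of $K_1$.} We treat characteristic $p$ and derive the explicit formula.

\paragraph{Section 4: The obstruction to periodicity.} We identify $HC^\times$ over an algebraically closed field and deduce two exact sequences.

\paragraph{Section 5: Two complexes computing $K_\bullet(F)_\Q$.} We prove the formula for all fields. This section depends only on Section 1.

\section{Noncommutative rational functions}

Algebras are associative and unital over a field $k$, and modules are right modules. A ring is \textit{local} if its quotient by the Jacobson radical is a division ring. We write $K(A)$ for the connective $K$-theory spectrum and $K_{\geq1}(A)$ for its connected cover.

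\paragraph{Localization.} Let $\Lambda\to A$ be a surjective morphism of algebras. Put $\Lambda^{(0)}=\Lambda$. Let $\Lambda^{(j+1)}$ be obtained from $\Lambda^{(j)}$ by freely adjoining a two-sided inverse to each element whose image in $A$ is a unit. Denote the colimit by $\Lambda_A$. It is functorial in the arrow $\Lambda\to A$.

\begin{lemma}\label{lem:loc}
A matrix over $\Lambda_A$ is invertible if and only if its image over $A$ is. Moreover, $\Lambda_A$ is the Cohn localization $\Sigma^{-1}\Lambda$, where $\Sigma$ is the set of square matrices over $\Lambda$ which become invertible over $A$.
\end{lemma}
\begin{proof}
Every element of $\Lambda_A$ mapping to $1$ is a unit. So the kernel of the surjection $\Lambda_A\to A$ lies in the radical, which gives the first assertion. The map $\Sigma^{-1}\Lambda\to A$ also reflects invertibility \cite[\S2.1]{Sheiham}. The universal properties now give mutually inverse maps between $\Lambda_A$ and $\Sigma^{-1}\Lambda$.
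\end{proof}

In particular, $\Lambda_A$ is local when $A$ is. Suppose that $\Lambda$ is free, and put $R=\Lambda_A$. Submodules of free $\Lambda$-modules are free \cite{Cohn}, and $\mathrm{Tor}_1^\Lambda(R,R)$ vanishes for every Cohn localization \cite{BergmanDicks}. Therefore
\begin{equation}\label{eq:epi}
R\otimes^L_\Lambda R\simeq R .
\end{equation}

\paragraph{Divisors.} Write $\langle a,b\rangle=(1+ab)(1+ba)^{-1}$. Since $\langle a,b\rangle^{-1}=\langle b,a\rangle$, we have $W(I,J)=W(J,I)$. This is a normal subgroup of $R^\times$, contained in $1+I\cap J$. We use the following form of the Dieudonn\'e determinant \cite{Vaserstein}. If $R$ is local, or if its quotient by the radical is a finite product of infinite fields, then
\begin{equation}\label{eq:K1}
R^\times/W(R,R)\stackrel{\sim}{\longrightarrow}K_1(R).
\end{equation}
For such an algebra, put
$$
\Div(R):=R^\times/k^\times W(R,R)=K_1(R)/k^\times .
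$$

\paragraph{Localized resolutions.} A \textit{free resolution} of $A$ is a weak equivalence $\Lambda_\bullet\to A$ from a simplicial algebra whose terms are free. The standard one is $\Lambda_n=T^{n+1}(A)$, the iterated tensor algebra. Put $R_n=(\Lambda_n)_A$. For local $A$, the group $HC_n^\times(A)$ is $H_n(\Div(R_\bullet))$ for the standard resolution, and $HC_n^\times(A;\Z/m)$ is $H_n(\Div(R_\bullet)\otimes\Z/m)$. All the proofs below apply to any free resolution.

\begin{proposition}\label{prop:res}
The map $R_\bullet\to A$ is a trivial Kan fibration, and $|K_{\geq1}(R_\bullet)|\to K_{\geq1}(A)$ is an equivalence. If $A$ is local, then $|K(R_\bullet)|\simeq K(A)$.
\end{proposition}
\begin{proof}
By \eqref{eq:epi},
$$
A\otimes^L_{\Lambda_n}R_n\simeq A\otimes^L_{R_n}(R_n\otimes^L_{\Lambda_n}R_n)\simeq A .
$$
Consider the realizations of the two-sided bar constructions
$$
R_\bullet\simeq B(\Lambda_\bullet,\Lambda_\bullet,R_\bullet)\to B(A,\Lambda_\bullet,R_\bullet)\to A .
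$$
The first arrow is a weak equivalence because $\Lambda_\bullet\to A$ is one. The second is a weak equivalence for each $n$. So $R_\bullet\to A$ is a surjective weak equivalence of simplicial abelian groups, hence a trivial fibration.

By Lemma \ref{lem:loc}, the map $GL_N(R_\bullet)\to GL_N(A)$ is a pullback of $M_N(R_\bullet)\to M_N(A)$, so it is a trivial fibration too. Thus $|BGL(R_\bullet)|\simeq BGL(A)$, and $|BGL(R_\bullet)^+|\to BGL(A)^+$ is a homology isomorphism. The functor $\Omega^\infty$ commutes with realizations of connective spectra. So this is a map of connected infinite loop spaces, and it is an equivalence. If $A$ is local, then $K_0(R_n)=K_0(A)=\Z$ for all $n$.
\end{proof}

\section{The $K$-theory of a localized free algebra}

Let $\Lambda=k\langle X\rangle$ be free on any set $X$. Let $\Lambda\to A$ be a surjection with $A\neq0$, and put $R=\Lambda_A$.

\paragraph{Torsion modules.} Let $\mathcal{D}\subseteq\Perf(\Lambda)$ consist of the perfect complexes $C$ with $C\otimes^L_\Lambda R=0$. Let $\mathcal{T}$ be the category of finitely presented modules which lie in $\mathcal{D}$.

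\begin{theorem}\label{thm:free}
The category $\mathcal{T}$ is abelian, its objects have finite length, and its morphism spaces are finite dimensional. Moreover,
$$
K(\mathcal{D})\simeq\bigvee_S K(\mathrm{End}\,S),
$$
where $S$ runs over the classes of simple objects of $\mathcal{T}$. This spectrum is, as a $K(k)$-module, the connective cover of the fibre of $K(k)\to K(R)$.
\end{theorem}

The finiteness statements go back to Cohn \cite{Cohn} and Lewin \cite{Lewin}. They follow from the next lemma, which we prove in the form we need.

\begin{lemma}\label{lem:lewin}
Let $N$ be a finitely presented $\Lambda$-module.
\begin{enumerate}
\item $N$ has a free submodule $N'$ of finite codimension.
\item There is a finite dimensional subspace $U\subseteq N$ such that every finitely generated submodule $M\subseteq N$ with $\Hom(M,\Lambda)=0$ is generated by $M\cap U$.
\end{enumerate}
\end{lemma}
\begin{proof}
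Write $N=\Lambda^c/P$, where $P$ is generated by finitely many elements of degree at most $j$. Give weight $1$ to the letters occurring in these elements and weight $j+1$ to the other letters. The monomials of weight at most $j$ span a finite dimensional subspace of $\Lambda^c$. Let $U$ be its image in $N$.

Choose a well-order on $X$. Order the monomials $e_iw$ of $\Lambda^c$ by weight, then by $i$, then lexicographically. This is a well-order, compatible with right multiplication by words.

Consider a finite generating set $\{g_i\}$ of a submodule of $\Lambda^c$. If the leading monomial of $g_i$ is a prefix of that of another generator $g_{i'}$, subtract a right multiple of $g_i$ from $g_{i'}$ to lower its leading monomial, and discard it if it becomes zero. This process terminates and does not raise weights. At the end, the elements $g_iw$, for $w$ a word, have pairwise distinct leading monomials. So the $g_i$ are a basis of the submodule, and an element of weight at most $j$ involves only those $g_i$ of weight at most $j$.

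1. Apply this to $P$. The monomials which have none of the leading monomials as a prefix form a $k$-basis of $N$. Those of weight greater than $j$ form a set stable under right multiplication by words. They span a free submodule of finite codimension.

2. Write $M=Q/P$ and apply the process to $Q$. The generators of $P$ involve only basis elements of $Q$ of weight at most $j$. If some basis element had greater weight, its coordinate function would define a nonzero map $M\to\Lambda$. So all basis elements map into $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Since submodules of free modules are free, every perfect complex is the sum of its shifted homology modules, and these are finitely presented. So $\mathcal{D}$ consists of the perfect complexes with homology in $\mathcal{T}$. Applying this to cones shows that $\mathcal{T}$ is closed under kernels, cokernels and extensions. It is the heart of a bounded $t$-structure on $\mathcal{D}$.

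Let $M\in\mathcal{T}$. A nonzero map $M\to\Lambda$ would have free image, so $\Lambda$ would be a direct summand of $M$. This is impossible since $R\neq0$. By Lemma \ref{lem:lewin}, an object $N$ of $\mathcal{T}$ therefore has length at most $\dim U$, and $\Hom(M,N)$ embeds in the finite dimensional space $\Hom(M,N/N')$.

The theorem of the heart \cite{Barwick} gives $K(\mathcal{D})\simeq K(\mathcal{T})$, and d\'evissage \cite{Quillen} gives the wedge decomposition.

By \cite[Theorems 0.5 and 0.7]{NeemanRanicki}, condition \eqref{eq:epi} implies that $\Perf(R)$ is the idempotent completion of the quotient of $\Perf(\Lambda)$ by the thick subcategory generated by the cones of the matrices in $\Sigma$. That subcategory is therefore $\mathcal{D}$, and $K(\mathcal{D})$ is the connective cover of the fibre of $K(\Lambda)\to K(R)$. Finally, $K(\Lambda)\simeq K(k)$ by \cite{Gersten}. The functors $\mathcal{D}\to\Perf(\Lambda)\to\Perf(R)$ are $k$-linear, so they induce maps of $K(k)$-modules.
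\end{proof}

\paragraph{Two special cases.} For an algebra $B$, let $\widetilde K(B)$ be the cofibre of $K(k)\to K(B)$.

\begin{corollary}\label{cor:free}
\begin{enumerate}
\item If $k=\F_p$, then $K_n(R)\otimes\Z_{(p)}=0$ for $n\geq2$.
\item If $A$ is local, then $\pi_1\widetilde K(R)=\Div(R)$ is the free abelian group on the simple objects of $\mathcal{T}$. If moreover $k$ is algebraically closed, then $\widetilde K(R)$ is a wedge of copies of $\Sigma K(k)$ as a $K(k)$-module.
\end{enumerate}
\end{corollary}
\begin{proof}
1. Each $\mathrm{End}\,S$ is a finite field of characteristic $p$. The positive $K$-groups of such a field are finite of order prime to $p$ \cite{QuillenFinite}. Now use the exact sequence
$$
K_n(k)\to K_n(R)\to\bigoplus_S K_{n-1}(\mathrm{End}\,S).
$$

2. The map $K_0(k)\to K_0(R)$ is bijective. So $\widetilde K(R)\simeq\Sigma K(\mathcal{D})$ and $\pi_1\widetilde K(R)=K_1(R)/k^\times$. If $k$ is algebraically closed, then $\mathrm{End}\,S=k$, and the functors $-\otimes_kS$ give a $K(k)$-linear equivalence $\bigvee_SK(k)\simeq K(\mathcal{D})$.
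\end{proof}

\section{$K$-theory as the derived functor of $K_1$}

In this section $k=\F_p$.

\begin{theorem}\label{thm:derived}
For every $\F_p$-algebra $A$ and every $n\geq0$, there is a natural map $K_{n+1}(A)\to H_n(K_1(R_\bullet))$ which becomes an isomorphism after tensoring with $\Z_{(p)}$. If $A$ is local, then
$$
K_{n+1}(A)\otimes\Z_{(p)}\simeq HC_n^\times(A)\otimes\Z_{(p)} .
$$
\end{theorem}
\begin{proof}
We may assume that $A\neq0$. Proposition \ref{prop:res} gives a spectral sequence
$$
E^2_{s,t}=H_s(K_t(R_\bullet))\Longrightarrow K_{s+t}(A),\qquad s\geq0,\ t\geq1 .
$$
The map in the statement is its edge map to the row $t=1$. By Corollary \ref{cor:free}, the other rows vanish after tensoring with $\Z_{(p)}$. If $A$ is local, then $K_1(R_n)\to\Div(R_n)$ is onto, with kernel of order dividing $p-1$.
\end{proof}

\paragraph{Explicit formula for $K_{n+1}(A)$.} Let $A$ be local and $n\geq1$. Put $R=R_{n-1}$ and $R_{-1}=A$. For $i$ in $N=\{0,\dots,n-1\}$, let $I_i$ be the kernel of $d_i:R_{n-1}\to R_{n-2}$. For $S\subseteq N$ put $I_S=\bigcap_{i\in S}I_i$, with $I_\emptyset=R$.

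\begin{theorem}\label{thm:hopf}
For every local $\F_p$-algebra $A$ and every $n\geq1$,
$$
K_{n+1}(A)\otimes\Z_{(p)}\simeq\frac{W(R,R)\cap(1+I_N)}{\prod_{S\amalg T=N}W(I_S,I_T)}\otimes\Z_{(p)} .
$$
\end{theorem}

For $i\in N$, let $J_i$ be the kernel of $d_i:R_n\to R_{n-1}$, and define $J_S$ in the same way.

\begin{lemma}\label{lem:moore}
We have $W(R_n,R_n)\cap(1+J_N)=\prod_{S\amalg T=N}W(J_S,J_T)$.
\end{lemma}
\begin{proof}
The right side is contained in the left side. For $0\leq m\leq n$, put
$$
P_m=\prod_{S\amalg T=\{0,\dots,m-1\}}W(J_S,J_T).
$$
Since $P_0=W(R_n,R_n)$, it suffices to prove that $P_m\cap(1+J_m)\subseteq P_{m+1}$ for $m<n$.

Suppose that $1+ab$ and $1+a'b$ are units, and put $c=(1+a'b)^{-1}(a-a')$. Then $1+ab=(1+a'b)(1+cb)$ and $1+ba=(1+ba')(1+bc)$. Hence
\begin{equation}\label{eq:add}
\langle a,b\rangle=(1+a'b)\,\langle c,b\rangle\,(1+a'b)^{-1}\,\langle a',b\rangle .
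\end{equation}

Let $\rho=s_md_m$. This is an idempotent endomorphism of $R_n$ with kernel $J_m$. It preserves $J_i$ for $i<m$, because $d_is_md_m=s_{m-1}d_{m-1}d_i$.

Take a generator $\langle a,b\rangle$ of $P_m$, with $a\in J_S$ and $b\in J_T$. Then $\rho a\in J_S$ and $a-\rho a\in J_{S\cup\{m\}}$, and likewise for $b$. Applying $\rho$ does not change the image in $A$, so the symbols below are defined. By \eqref{eq:add} and its mirror image,
$$
\langle a,b\rangle\equiv\langle\rho a,b\rangle\equiv\langle\rho a,\rho b\rangle \pmod{P_{m+1}} .
$$
So $w\equiv\rho(w)$ modulo $P_{m+1}$ for all $w\in P_m$. If $w\in1+J_m$, then $\rho(w)=1$, and $w\in P_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
Put $W_\bullet=W(R_\bullet,R_\bullet)$. By \eqref{eq:K1} there is an exact sequence of simplicial groups
$$
1\to W_\bullet\to R_\bullet^\times\to K_1(R_\bullet)\to1 .
$$
The proof of Proposition \ref{prop:res} shows that $R_\bullet^\times\to A^\times$ is a weak equivalence. So $H_n(K_1(R_\bullet))$ is $\pi_{n-1}W_\bullet$ if $n\geq2$, and it is the kernel of $\pi_0W_\bullet\to A^\times$ if $n=1$. In both cases the Moore complex gives
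$$
H_n(K_1(R_\bullet))\simeq\frac{W(R,R)\cap(1+I_N)}{d_n\big(W(R_n,R_n)\cap(1+J_N)\big)} .
$$

We claim that $d_n(J_S)=I_S$. The simplicial identities give one inclusion, and the case $S=\emptyset$ is clear. Let $S\neq\emptyset$ and $a\in I_S$. Prescribe the value $0$ on the faces of $\Delta^n$ indexed by $S$, and the value $a$ on the last face. These values are compatible and lie over $0\in A$. Since $R_\bullet\to A$ is a trivial fibration, they extend to an element of $J_S$ with last face $a$.

Invertibility is detected in $A$, so it follows that $d_nW(J_S,J_T)=W(I_S,I_T)$. Lemma \ref{lem:moore} and Theorem \ref{thm:derived} finish the proof.
\end{proof}

\section{The obstruction to periodicity}

In this section $k$ is algebraically closed, of any characteristic, and $A$ is a local $k$-algebra. The Eilenberg--MacLane spectrum $H\Z$ is a $K(k)$-module through $K_0(k)=\Z$.

\begin{proposition}\label{prop:base}
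The spectrum $\widetilde K(A)\wedge_{K(k)}H\Z$ is the suspension of the Eilenberg--MacLane spectrum of the complex $\Div(R_\bullet)$. In particular, its $n$-th homotopy group is $HC^\times_{n-1}(A)$.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:free}, the spectrum $\widetilde K(R_n)\wedge_{K(k)}H\Z$ has a single nonzero homotopy group. It lies in degree $1$ and is naturally $\Div(R_n)$. Now realize and apply Proposition \ref{prop:res}.
\end{proof}

\paragraph{Finite coefficients.} Let $\ell$ be a prime invertible in $k$. By Suslin's theorem \cite{Suslin1,Suslin2}, the $\ell$-adic completion of $K(k)$ has homotopy ring $\Z_\ell[\beta]$, with $\beta$ of degree $2$. For $m$ invertible in $k$, multiplication by these classes, one prime at a time, defines the \textit{Bott map} on $K_\bullet(A;\Z/m)=\pi_\bullet(K(A)/m)$.

\begin{theorem}\label{thm:bott}
Let $m$ be invertible in $k$. There is a natural exact sequence
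$$
\cdots\to K_{n-2}(A;\Z/m)\stackrel{\beta}{\to}K_n(A;\Z/m)\to HC^\times_{n-1}(A;\Z/m)\to K_{n-3}(A;\Z/m)\to\cdots,
$$
which ends with an isomorphism $K_1(A;\Z/m)\simeq HC_0^\times(A;\Z/m)$.
\end{theorem}
\begin{proof}
Suslin's theorem gives a cofibre sequence of $K(k)$-modules
$$
\Sigma^2K(k)/m\stackrel{\beta}{\to}K(k)/m\to H\Z/m .
$$
Smash it with $K(A)$ over $K(k)$. It remains to identify the third term. In the cofibre sequence
$$
H\Z\to K(A)\wedge_{K(k)}H\Z\to\widetilde K(A)\wedge_{K(k)}H\Z,
$$
the first map is split by the truncation to $\pi_0=\Z$. The groups $\Div(R_n)$ are free. So Proposition \ref{prop:base} gives $\pi_n(K(A)\wedge_{K(k)}H\Z/m)\simeq HC^\times_{n-1}(A;\Z/m)$ for $n\geq1$.
\end{proof}

\begin{remark}
When $A$ is a commutative field, the norm residue theorem identifies the cofibre of $\beta$ with Milnor $K$-theory modulo $m$ (see \cite[Chapter VI]{Weibel}). Theorem \ref{thm:bott} does not use that result, and it applies to noncommutative and singular local algebras.
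\end{remark}

\paragraph{Rational coefficients in characteristic zero.} Theorem \ref{thm:derived} has no literal analogue here, because number fields have nonzero rational higher $K$-groups. These groups account for the whole difference.

\begin{theorem}\label{thm:zero}
Let $A$ be a local $\overline{\Q}$-algebra, and put $V_i=K_{2i-1}(\overline{\Q})_\Q$. There is a natural exact sequence
$$
\cdots\to HC^\times_n(A)_\Q\to\bigoplus_{i\geq1}HC^\times_{n-2i}(A)\otimes V_i\to\widetilde K_n(A)_\Q\to HC^\times_{n-1}(A)_\Q\to\cdots .
$$
\end{theorem}
\begin{proof}
Let $B=K(\overline{\Q})_\Q$. By Borel's theorem \cite{Borel}, its positive homotopy groups lie in odd degrees, so their products vanish. Hence $\mathrm{Tor}^{\pi_\bullet B}(\Q,\Q)$ is the tensor coalgebra on the $V_i$ placed in total degree $2i$. It follows that $H\Q\wedge_BH\Q$ has homotopy only in even degrees. So there are no nonzero $B$-linear maps of odd degree between $B$-modules concentrated in degree zero.

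By induction, all the Postnikov invariants of the $B$-module $B_{\geq1}$ vanish, and $B_{\geq1}\simeq\bigvee_i\Sigma^{2i-1}HV_i$. Smash $B_{\geq1}\to B\to H\Q$ with $\widetilde K(A)_\Q$ over $B$, and apply Proposition \ref{prop:base}.
\end{proof}

\section{Two complexes computing $K_\bullet(F)_\Q$}

Let $F$ be any field and let $k$ be its algebraic closure. In Theorem \ref{thm:free}, each simple torsion module contributes a copy of $K(k)$. We remove this contribution by restricting to divisors which are symmetric and have no multiple points on the edges of a simplex.

\subsection{Definitions and statement}

\paragraph{The noncommutative simplex.} The algebra $k\langle t_0,\dots,t_n\rangle/(t_0+\dots+t_n-1)$ is free on $t_1,\dots,t_n$. Evaluation at the vertices $e_0,\dots,e_n$ maps it onto $k^{n+1}$. Let $O_n$ be its localization along this map. The face $d_i:O_n\to O_{n-1}$ sets $t_i=0$ and renumbers the other variables. Let $*$ be the anti-automorphism of $O_n$ fixing $k$ and the $t_i$.

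A unit of $O_n$ restricts on the edge $\{i,j\}$ to an ordinary rational function on the projective line with coordinates $(t_i:t_j)$. This function has no zero or pole at the two vertices.

\paragraph{Degree.} For $1\leq i\leq n$ there is a unique linear map $\partial_i:O_n\to O_n$ such that
$$
\partial_i(rs)=\partial_i(r)s+r(e_0)\partial_i(s),\qquad\partial_it_j=\delta_{ij}\quad(1\leq j\leq n),
$$
because derivations extend to inverses. The identity
\begin{equation}\label{eq:fox}
r=r(e_0)+\sum_{i=1}^nt_i\,\partial_ir
\end{equation}
holds for the generators and is preserved by sums, products and inverses, so it holds in $O_n$. Following Sch\"utzenberger \cite{Schutzenberger}, define the \textit{degree} of $r$ to be the dimension of the span of all $\partial_{i_1}\cdots\partial_{i_m}r$ with $m\geq1$.

\paragraph{The complexes.} Call a unit of finite degree $d$ \textit{separated} if it has $d$ distinct zeros and $d$ distinct poles on every edge. For $n\geq1$, let $Z_n\subseteq\Div(O_n)$ be the subgroup generated by those classes of separated units which are fixed by $*$. Put $Z_0=0$. We will see that the faces preserve these subgroups. Define
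$$
Z_n(F):=(Z_n\otimes\Q)^{\mathrm{Aut}(k/F)},\qquad b:=\sum_{i=0}^n(-1)^id_i,\qquad b':=\sum_{i=1}^n(-1)^id_i .
$$

\begin{theorem}\label{thm:fields}
For every field $F$ and every $n\geq1$,
$$
K_n(F)_\Q\simeq H_n(Z_\bullet(F),b)\oplus H_{n+1}(Z_\bullet(F),b').
$$
\end{theorem}

\subsection{A basis of $Z_n$}

\paragraph{Nets.} An \textit{$n$-net} on a finite dimensional space $V$ is a family $(q_0,\dots,q_n)$ of nondegenerate symmetric bilinear forms, each admitting an orthogonal basis, such that $q_i^{-1}q_j$ has $\dim V$ distinct eigenvalues whenever $i\neq j$. For $n\geq1$ orthogonal bases exist automatically, since the eigenlines are orthogonal.

In this subsection $n\geq1$, and a \textit{module} is a finite dimensional space with automorphisms $g_1,\dots,g_n$. We put $g_0=1$. The transpose of a module $V$ is $V^T=(V^*,g_i^T)$. A net defines a module by $g_i=q_0^{-1}q_i$, and the net is \textit{simple} if this module is.

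\begin{lemma}\label{lem:nets}
\begin{enumerate}
\item A net is in a unique way an orthogonal sum of simple subnets, and these are pairwise non-isomorphic.
\item A simple net is determined up to isomorphism by its module. Its automorphism group is $\{\pm1\}$.
\item Let $V$ be a simple module isomorphic to $V^T$, such that $g_i^{-1}g_j$ has distinct eigenvalues whenever $i\neq j$. Then $V$ comes from a net.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The eigenlines of $g_1$ are mutually orthogonal for $q_0$, hence non-isotropic. A submodule is a sum of eigenlines. Since the $g_i$ are self-adjoint, its $q_0$-orthogonal is a complementary submodule, and the two are orthogonal for every $q_i$. Conversely, the summands of a decomposition orthogonal for all the $q_i$ are submodules. Distinct simple submodules carry disjoint sets of eigenvalues of $g_1$.

2. The form $q_0$ is a module isomorphism $V\to V^T$. By Schur's lemma it is unique up to a scalar, and every scalar is a square. An automorphism of the net is a scalar of square $1$.

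3. Let $q:V\to V^T$ be an isomorphism. It is diagonal in an eigenbasis of $g_1$, hence symmetric. The forms $q_i=qg_i$ are then symmetric and form a net.
\end{proof}

Let $\widetilde Z_n$ be the free abelian group on the isomorphism classes of simple $n$-nets. Any net defines an element of it, namely the sum of its simple summands. For $n\geq2$, omitting $q_i$ defines $d_i:\widetilde Z_n\to\widetilde Z_{n-1}$. Let $\mathbf{1}$ denote the net $(1,\dots,1)$ on $k$, and also its module.

\begin{proposition}\label{prop:basis}
The map $q\mapsto[\sum_it_iq_i]\in K_1(O_n)/k^\times$ induces an isomorphism $\widetilde Z_n/\Z\mathbf{1}\simeq Z_n$ which commutes with the faces.
\end{proposition}
\begin{proof}
For a module $V$, put $[V]=[\sum_{i=0}^nt_ig_i]\in\Div(O_n)$. This matrix is invertible by Lemma \ref{lem:loc}. The class $[V]$ is additive in exact sequences and satisfies $[V]^*=[V^T]$ and $[\mathbf{1}]=0$. For a net it equals $[\sum_it_iq_i]$, and this expression clearly commutes with the faces.

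\vskip 0.2cm\noindent
$\bullet$ \textit{The classes of the simple modules other than $\mathbf{1}$ are linearly independent.} Suppose that $[V]=[V']$. After adding copies of $\mathbf{1}$, we may assume that the dimensions agree. With $A_i=1-g_i$, we have $\sum_{i\geq0}t_ig_i=1-\sum_{i\geq1}t_iA_i$.

Given a word $i_1\dots i_m$ in $1,\dots,n$, send $t_i$ to
$$
s\sum_{a\,:\,i_a=i}E_{a,a+1}\in M_m(k[[s]])\qquad(1\leq i\leq n),
$$
with indices modulo $m$. Modulo $s$ this is evaluation at $e_0$, so it extends to $O_n$. Taking determinants shows that $\det(1-s^mA_{i_1}\cdots A_{i_m})$ is the same for $V$ and $V'$. By the Brauer--Nesbitt theorem for the free monoid, $V$ and $V'$ have the same composition factors.

\vskip 0.2cm\noindent
$\bullet$ \textit{$Z_n$ is contained in the image.} Let $r$ be a unit of degree $d$, normalized by $r(e_0)=1$. Let $u$ be a column vector whose entries form a basis of the span of its iterated derivatives. By \eqref{eq:fox}, there are a constant column $C$, constant matrices $A_i$ and constant rows $B_i$ such that
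$$
Lu=C,\qquad r=1+Bu,\qquad\text{where } L=1-\sum_{i\geq1}t_iA_i,\quad B=\sum_{i\geq1}t_iB_i .
$$
Put $L'=L+CB$. Both $L$ and $L'$ can be written in the form $t_0+\sum_{i\geq1}t_ig_i$. On an edge through $e_0$ we have
\begin{equation}\label{eq:ratio}
r=\det L'/\det L,
\end{equation}
a quotient of two binary forms of degree $d$. In particular, $r$ has at most $d$ poles there.

Now assume that $r$ is separated. On these edges, the roots of $\det L'$ and $\det L$ are exactly the zeros and poles of $r$, so none is a vertex. Thus $L$ and $L'$ are invertible at every vertex, and they define modules $V$ and $V'$. It follows that \eqref{eq:ratio} holds on all edges, and that
$$
[r]=[1+BL^{-1}C]=[1+CBL^{-1}]=[V']-[V].
$$
On each edge, $\det L\cdot\det L'$ has $2d$ distinct roots. So distinct composition factors of $V\oplus V'$ carry disjoint sets of eigenvalues of $g_1$.

Assume also that $[r]^*=[r]$. By linear independence, the transpose of a composition factor other than $\mathbf{1}$ is again a composition factor. It has the same eigenvalues, so it is the same factor. By Lemma \ref{lem:nets}, every composition factor comes from a net.

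\vskip 0.2cm\noindent
$\bullet$ \textit{The image is contained in $Z_n$.} Let $L=\sum_it_iq_i$ for a net on $k^d$, with $d\geq1$. We show by induction on $d$ that $[L]\in Z_n$. For $v\in k^d$ and $h=\sum_ic_it_i$, put $r=h\,v^TL^{-1}v$.

On the edge $\{i,j\}$, choose coordinates in which $q_i=1$ and $q_j=\mathrm{diag}(\lambda_1,\dots,\lambda_d)$. Then
$$
v^TL^{-1}v=\sum_a\frac{v_a^2}{t_i+\lambda_at_j}=\frac{f}{\det L}.
$$
As $v$ varies, $f$ runs through all binary forms of degree $d-1$. So for $(v,c)$ in a nonempty Zariski open set, the $c_i$ are distinct and, on every edge, the form $t_it_j\,h\,f\det L$ has no multiple root. Fix such a pair.

Then $r$ is a unit with $d$ distinct zeros and $d$ distinct poles on every edge. Applying $\partial_i$ to $Lu=v$, where $u=L^{-1}v$, gives $\partial_iu=-q_0^{-1}(q_i-q_0)u$. So all iterated derivatives of $r$ lie in the span of the entries of $u$, and $r$ has degree at most $d$. By \eqref{eq:ratio} its degree is exactly $d$. Thus $r$ is separated. The unit $h$ is separated of degree $1$.

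Change coordinates so that $v$ is the last basis vector. Let $L_1$ be obtained from $L$ by deleting the last row and column. On each edge, $\det L_1$ is a nonzero multiple of $f$, so $L_1$ comes from a net of dimension $d-1$. The Schur complement formula gives
$$
[r]=[h]+[L_1]-[L].
$$
All three terms on the right are fixed by $*$. So $[r]$ and $[h]$ lie in $Z_n$. By induction $[L_1]$ does too, and hence so does $[L]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fields}}

We use Segal's $\Gamma$-spaces \cite{Segal} to pass from nets to simple nets. This replaces the passage to primitive elements in \cite{LodayQuillen}. Homology is taken with rational coefficients.

\paragraph{The $\Gamma$-spaces.} For a finite pointed set $I$, let $\mathcal{V}(I)$ be the groupoid of families $(V_a)_{a\in I\setminus\{*\}}$ of independent finite dimensional subspaces of $k^{(\infty)}$. Its morphisms are families of isomorphisms. Let $\mathcal{X}_n(I)$ be the groupoid of such families equipped with an $n$-net on each $V_a$, subject to the condition that their orthogonal sum is an $n$-net. A pointed map acts by summing over its fibres.

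Fix an integer $j$ much larger than the degrees under consideration, and evaluate on the simplicial sphere $S^j$. The $\Gamma$-spaces $\mathcal{V}$ and $\mathcal{X}_0$ are special. The first defines $K(k)$; call $KO$ the spectrum defined by the second. By Segal's theorem and the rational Hurewicz theorem, for $m<j-1$,
\begin{equation}\label{eq:segal}
\widetilde H_{j+m}(\mathcal{V}(S^j))=K_m(k)_\Q,\qquad\widetilde H_{j+m}(\mathcal{X}_0(S^j))=(KO_m)_\Q .
\end{equation}

\begin{lemma}\label{lem:KO}
The forgetful map $(KO_m)_\Q\to K_m(k)_\Q$ is naturally split injective.
\end{lemma}
\begin{proof}
For $m=0$ it is bijective. For any nondegenerate symmetric form $q$, the form $q\perp\langle1\rangle$ has an orthogonal basis. By cofinality, for $m\geq1$ we may therefore compute $KO_m$ using all nondegenerate symmetric forms.

We have $\langle1,1,1\rangle\simeq\langle1\rangle\perp\mathbb{H}$, where $\mathbb{H}$ is the hyperbolic plane. Tensoring with $(V,q)$ gives a natural monoidal isometry between $V^{\perp3}$ and the orthogonal sum of $V$ with the hyperbolic space $V\oplus V^*$. So the forgetful map followed by the hyperbolic map is multiplication by $2$.
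\end{proof}

\begin{lemma}\label{lem:spheres}
Let $n\geq1$ and $m<j$. Then $\widetilde H_{j+m}(\mathcal{X}_n(S^j))$ is $\widetilde Z_n\otimes\Q$ if $m=0$, and it vanishes otherwise. These identifications commute with the faces.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:nets}, the automorphism groups in $\mathcal{X}_n(I)$ are finite. So we may replace this groupoid by its set of isomorphism classes. Such a class consists of a finite set $P$ of classes of simple nets whose sum is a net, together with a map $P\to I\setminus\{*\}$.

Evaluating on $S^j$ therefore gives the union of the products $(S^j)^P$, inside the product of one sphere for each simple net. This union has one $j$-cell for each simple net, and no other cells of positive dimension less than $2j$. For $n\geq2$, the face $d_i$ maps the sphere of $q$ diagonally into the product of the spheres of the simple summands of $d_iq$.
\end{proof}

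\begin{lemma}\label{lem:exact}
The following sequences of reduced chain complexes, in which all terms are evaluated on $S^j$, are exact:
\begin{align*}
\cdots\stackrel{b}{\to}\widetilde C(\mathcal{X}_1)\stackrel{b}{\to}\widetilde C(\mathcal{X}_0)\to\widetilde C(\mathcal{V})\to0,\\
\cdots\stackrel{b'}{\to}\widetilde C(\mathcal{X}_2)\stackrel{b'}{\to}\widetilde C(\mathcal{X}_1)\stackrel{b'}{\to}\widetilde C(\mathcal{X}_0)\to0.
\end{align*}
\end{lemma}
\begin{proof}
In each simplicial degree, the first sequence is a direct sum indexed by the simplices of $\mathcal{V}(S^j)$. Each summand is the augmented complex of the nets on a fixed space $\bigoplus_aV_a$ which are orthogonal sums of nets on the $V_a$.

A cycle of this complex involves finitely many forms $q$. For each of them, consider the block diagonal symmetric forms $q'$ such that $q^{-1}q'$ has distinct nonzero eigenvalues. They form a Zariski open subset of an affine space. This subset is nonempty, because $q$ has an orthogonal basis adapted to the blocks. Choose $q'$ in all these open sets. Inserting $q'$ in the first position bounds the cycle.

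The second sequence is treated in the same way over the simplices of $\mathcal{X}_0(S^j)$, inserting $q'$ just after $q_0$.
\end{proof}

\paragraph{End of the proof.} The second sequence of Lemma \ref{lem:exact}, together with Lemma \ref{lem:spheres} and \eqref{eq:segal}, gives
$$
(KO_n)_\Q\simeq H_{n+1}(\widetilde Z_{\geq1}\otimes\Q,b').
$$

The first sequence gives a spectral sequence
$$
E^1_{n,m}=\widetilde H_{j+m}(\mathcal{X}_n(S^j))\Longrightarrow\widetilde H_{j+n+m}(\mathcal{V}(S^j)).
$$
In our range it is concentrated on the column $n=0$ and the row $m=0$. By Lemma \ref{lem:KO}, the column injects into the abutment, so every differential entering it is zero. Hence, for $n\geq1$,
$$
K_n(k)_\Q\simeq(KO_n)_\Q\oplus H_n(\widetilde Z_{\geq1}\otimes\Q,b).
$$

The nets $\mathbf{1}$ span a subcomplex of $\widetilde Z_{\geq1}$, which is split off by the dimension map. It is acyclic for $b$, and for $b'$ its homology lies in degree $1$. By Proposition \ref{prop:basis}, we may therefore replace $\widetilde Z$ by $Z$ in both formulas when $n\geq1$. This proves the theorem for $F=k$.

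All the isomorphisms commute with $G=\mathrm{Aut}(k/F)$. Each element of $Z_n$ is fixed by an open subgroup of $G$, and taking invariants is exact on such rational representations. Finally, $K_n(F)_\Q=(K_n(k)_\Q)^G$ by the usual transfer argument. \qed

\end{document}
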